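\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\II}{\mathbb I}
\newcommand{\cA}{\mathscr A}
\newcommand{\cM}{\mathscr M}
\newcommand{\cW}{\mathscr W}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}

\title[Local cohomology, retracts \& associated primes]{Local cohomology, retracts, and finiteness of associated primes}
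\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every local cohomology module, with arbitrary support, has finitely many associated primes for three families of rings: monomial quotients of toric face rings, coordinate rings of subspace arrangements, and, in characteristic $0$, invariant thickenings of generic, symmetric, and skew-symmetric determinantal varieties. In particular, Huneke's question has a positive answer for all Stanley--Reisner rings and all affine semigroup rings. These modules have finite length over the ring of differential operators, and in characteristic $0$ every element of such a ring has a Bernstein--Sato polynomial.

The proofs construct differential operators one retract at a time. We find enough of them that the usual holonomic modules on each retract still have finite length.
\end{abstract}

\maketitle
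\tableofcontents
\parskip .4em

\section*{Introduction}

Local cohomology modules are seldom finitely generated, so one looks for weaker finiteness properties. Huneke asked whether $H^i_J(R)$ always has finitely many associated primes \cite[Problem 4]{Hun92}. It does for regular rings of prime characteristic, for regular local or affine rings of characteristic zero, and for smooth $\ZZ$-algebras \cite{HS93,Lyu93,BBL14}. In general it does not \cite{Sin00,Kat02,SS04}. Recent examples show that finiteness can fail for ramified regular local rings \cite{Ma26}, and that the support of $H^i_J(R)$ need not even be closed \cite{BM26}. The remaining problem is to decide which singular rings have the property.

For non-isolated singularities of large dimension, the main positive results concern direct summands of regular rings \cite{NB12,AHN17} and rings of finite $F$-representation type \cite{TT08,HNB17,DQ20}; see also the theory of holonomic modules in \cite{AHJ21}. None of this applies to a non-normal ring of characteristic zero. There, the closest results are those of Barrera, Madsen, and Wheeler \cite{BMW16}, who treat the Stanley--Reisner rings of the special complexes called $T$-spaces, and of Hsiao \cite{Hsi12}, who treats affine semigroup rings when $J$ is a monomial ideal. To our knowledge, the question has remained open in characteristic zero both for general Stanley--Reisner rings and for general affine semigroup rings.

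We answer it, for every ideal $J$, when $R$ is one of the following:
\begin{enumerate}[(a)]
\item a quotient of a toric face ring by a monomial ideal;
\item a quotient of a polynomial ring by an ideal obtained from products of linear forms by sums and intersections, such as the ideal of a subspace arrangement;
\item in characteristic zero, a quotient of the ring of polynomials on generic, symmetric, or skew-symmetric matrices by a $\GL$-invariant ideal, such as a power of a determinantal ideal.
\end{enumerate}
In each case $H^i_J(R)$ has finite length over the ring of differential operators $D(R)$, and therefore finitely many associated primes (Theorem~\ref{thm:main}). Families (a) and (b) are treated in all characteristics, although in prime characteristic the statement on associated primes was already known for those members that have finite $F$-representation type. Finiteness of associated primes then extends to every affine scheme whose singularities are formally isomorphic to these, for instance to those with normal crossings or toroidal singularities (Corollary~\ref{cor:formal}). In characteristic zero we also obtain Bernstein--Sato polynomials for all elements of $R$ (Theorem~\ref{thm:bs}).

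Our starting point is an idea of Berkesch, Chan, Klein, Matusevich, Page, and Vassilev \cite{BCK23}. They embed a ring in a direct sum of its retracts and recognize its differential operators by their effect on the summands. We use this to reduce finite length of $R_f$ to a question about a polynomial or Laurent polynomial ring $C$: do the operators that come from $R$ form a subalgebra of $D(C)$ over which each $C_f$ still has finite length? This does not require computing $D(R)$. It is enough to construct sufficiently many operators, and we do so separately for each family. Gluing toric retracts does not suffice by itself, as Example~\ref{ex:twist} shows.

\subsection*{Outline}
Section~\ref{sec:large} reduces finite length to a condition on retracts. Sections~\ref{sec:toric}, \ref{sec:arr}, and~\ref{sec:det} verify that condition for families (a), (b), and (c). Section~\ref{sec:apps} contains the applications and the example just mentioned.

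Throughout, $\kk$ is an algebraically closed field, of characteristic zero in Sections~\ref{sec:det} and~\ref{subs:bs}. Commutative $\kk$-algebras other than completions are finitely generated, differential operators are $\kk$-linear, and modules are left modules.

\section{Large algebras of differential operators}\label{sec:large}

In this section we isolate the property that we need of an algebra of operators, and we show how it passes from the retracts of a ring to the ring itself.

For $\delta\in D(R)$ and $f\in R$, put $\delta^{[0]}=\delta$ and $\delta^{[i+1]}=[\delta^{[i]},f]$. If $M$ is a $D(R)$-module, then so is $M_f$, by the finite sum
\begin{equation}\label{eq:action}
\delta(f^\lambda m)=\sum_{i\ge0}\binom{\lambda}{i}f^{\lambda-i}\,\delta^{[i]}(m),
\qquad \lambda\in\ZZ .
\end{equation}
In particular, $\delta$ extends uniquely to a differential operator on $R_f$, and the \v Cech complex makes each $H^i_J(M)$ a $D(R)$-module. Call $\lambda\in\kk$ \emph{admissible} if $\kk$ has characteristic zero or $\lambda=0$. For $C$ regular and $\lambda$ admissible, the same formula defines the $D(C)$-module $C_ff^\lambda$. We use the following theorem, due to Bernstein in characteristic zero.

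\begin{thm}[{\cite[Chapter 1]{Bjo79}, \cite{Lyu11}}]\label{thm:hol}
Let $S$ be a polynomial ring, $0\ne g\in S$, and $f$ a unit of $S_g$. For admissible $\lambda$, the $D(S)$-module $S_gf^\lambda$ has finite length.
\end{thm}

\begin{defn}
Let $C$ be a polynomial or Laurent polynomial ring. A $\kk$-subalgebra $E\subseteq D(C)$ is \emph{large} if $(C\otimes K)_ff^\lambda$ has finite length over $E\otimes K$ for every algebraically closed field $K\supseteq\kk$, every nonzero $f\in C\otimes K$, and every admissible $\lambda\in K$.
\end{defn}

An algebra containing a large algebra is large. All of our constructions commute with extension of scalars, so we take $K=\kk$ when proving largeness.

\begin{example}
The algebra $\kk[x]\langle x\partial\rangle$ is not large, since it preserves every ideal $(x^j)$. The algebra $\kk+xD(\kk[x])$ of all operators preserving $(x)$ is large; this is the simplest case of Section~\ref{sec:arr}.
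\end{example}

We need two ways of producing large algebras. In the first, $G$ is either a reductive group in characteristic zero or a diagonalizable group scheme in any characteristic. An action of the latter is just a grading by an abelian group. The argument is the one used for direct summands in \cite{AHN17}, with a twist by a character as in \cite{MVdB98}.

\begin{lem}\label{lem:inv}
Let $G$ act linearly on a polynomial ring $S$. Let $g\in S$ be a nonzero semi-invariant such that $C=(S_g)^G$ is a polynomial or Laurent polynomial ring, and let $u$ be a semi-invariant unit of $S_g$. For $P\in D(S)^G$ and $h\in C$, put $\overline P(h)=u^{-1}P(uh)$. Then $P\mapsto\overline P$ is a homomorphism $D(S)^G\to D(C)$ with large image.
\end{lem}

\begin{proof}
The differential operator $u^{-1}Pu$ on $S_g$ is invariant, so it restricts to a differential operator on $C$. Fix $0\neq f\in C$ and an admissible $\lambda$. The module $N=(S_g)_ff^\lambda$ has finite length over $D(S)$ by Theorem~\ref{thm:hol}, and $G$ acts on it compatibly, fixing $f^\lambda$. If $\chi$ is the weight of $u$, then the weight space $N^\chi$ is $uC_ff^\lambda$. By \eqref{eq:action}, $P\in D(S)^G$ acts on it as $\overline P$ acts on $C_ff^\lambda$.

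For $P\in D(S)$ and $m\in N^\chi$, the equivariant projection $N\to N^\chi$ sends $P(m)$ to $P_0(m)$, where $P_0$ is the invariant component of $P$. Hence $D(S)M\cap N^\chi=M$ for every $D(S)^G$-submodule $M\subseteq N^\chi$. So a strict chain of such submodules gives a strict chain of $D(S)$-submodules of $N$.
\end{proof}

The second is a standard fact about graded rings, which we prove for completeness.

\begin{lem}\label{lem:finite}
Let $E$ be a $\kk$-algebra graded by a finite abelian group $\Gamma$. Every $E$-module of finite length has finite length over $E_0$.
\end{lem}

\begin{proof}
Let $N$ have finite length, and let $P\in E_\gamma$ act on $N\otimes\kk[\Gamma]$ as $P\otimes\gamma$. The algebra $\kk[\Gamma]$ has a chain of ideals with one-dimensional quotients, on each of which $\Gamma$ acts by a character. So $N\otimes\kk[\Gamma]$ is filtered by finitely many twists of $N$ by automorphisms of $E$, and it has finite length. For an $E_0$-submodule $M\subseteq N$, the $E$-submodule generated by $M\otimes1$ meets $N\otimes 1$ in $M\otimes1$. The claim follows.
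\end{proof}

Following \cite{BCK23}, a $\kk$-algebra $T$ is \emph{realized by the retracts} $T_\ell=T/\mathfrak p_\ell$ if the $T_\ell$ are finitely many domains, each projection $\pi_\ell\colon T\to T_\ell$ has a $\kk$-algebra section $\iota_\ell$, and $\bigcap_\ell\mathfrak p_\ell=0$ is irredundant. A domain is realized by itself.

\begin{thm}[{\cite[Theorem 2.6]{BCK23}}]\label{thm:retract}
Let $T$ be realized by the retracts $T_\ell$. A $\kk$-linear map $\delta\colon T\to T$ is a differential operator of order at most $i$ if and only if, for every $\ell$, it preserves $\mathfrak p_\ell$ and $\pi_\ell\delta\iota_\ell$ is a differential operator of order at most $i$ on $T_\ell$.
\end{thm}

Thus $D(T)$ acts on each $T_\ell$ and on its localizations. For an ideal $I\subseteq T$, write $\II(I)=\{\delta\in D(T)\mid\delta(I)\subseteq I\}$. This algebra contains $T$ and maps to $D(T/I)$.

\begin{defn}
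A \emph{large presentation} of $R$ is an isomorphism $R\cong T/I$, where $T$ is realized by retracts $T_\ell$ and each $T_\ell$ has a localization $C_\ell$ such that
\begin{enumerate}[(i)]
\item $C_\ell$ is a polynomial or Laurent polynomial ring, and
\item the image of $\II(I)$ in $D(C_\ell)$ is large.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:criterion}
If $R$ has a large presentation, then $R_f$ has finite length over $D(R)$ for every $f\in R$.
\end{prop}

\begin{proof}
Lift $f$ to $T$ and put $f_\ell=\pi_\ell(f)$. The map
\[
T_f\longrightarrow\bigoplus_{f_\ell\ne0}(C_\ell)_{f_\ell}
\]
is injective, and it is $\II(I)$-linear by \eqref{eq:action}. So $T_f$ and its quotient $R_f$ have finite length over $\II(I)$. This algebra acts on $R_f$ through $D(R)$.
\end{proof}

\section{Monomial quotients of toric face rings}\label{sec:toric}

In this section we treat family (a). Let $\Sigma$ be a finite rational fan in $\RR^d$. A \emph{monoidal complex} $\cM$ on $\Sigma$ consists of finitely generated monoids $M_\sigma\subseteq\ZZ^d$, for $\sigma\in\Sigma$, with $\RR_{\ge0}M_\sigma=\sigma$ and $M_\tau=\tau\cap M_\sigma$ whenever $\tau\subseteq\sigma$. The \emph{toric face ring} $T=\kk[\cM]$ has basis $t^a$ for $a\in|\cM|=\bigcup_\sigma M_\sigma$. The product $t^at^b$ is $t^{a+b}$ if $a$ and $b$ lie in a common cone, and is $0$ otherwise.

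Stanley--Reisner rings and affine semigroup rings are toric face rings. The ring $T$ is realized by the retracts $\kk[M_\sigma]=T/\mathfrak p_\sigma$, where $\sigma$ runs over the maximal cones and $\mathfrak p_\sigma$ is spanned by the $t^a$ with $a\notin M_\sigma$ \cite[Section 1.2]{BCK23}.

\begin{thm}\label{thm:toric}
For every monomial ideal $I$ of a toric face ring $T$, the presentation $T/I$ is large.
\end{thm}

As in the work of Saito and Traves \cite{ST01}, we use operators $t^a\mapsto c(a)t^{a+m}$ whose coefficient $c$ vanishes wherever the shift by $m$ is not allowed. We obtain them from a polynomial ring with one variable for each side of each relevant wall in $\ZZ^d$.

\begin{example}
Let $T=\kk[x,y]/(xy)$, with $x=t^1$ and $y=t^{-1}$. Introduce variables $x_1,\dots,x_4$ for the four functions $a$, $a-1$, $-a$, $-1-a$, and represent $t^a$ by $x_1^ax_2^{a-1}x_3^{-a}x_4^{-1-a}$. Then $x_1x_2\partial_3\partial_4$ acts by $t^a\mapsto a(a+1)t^{a+1}$. On $\kk[x]$ this is $x\theta(\theta+1)$, where $\theta=x\partial_x$, and on $\kk[y]$ it is $y\partial_y^2$. The two operators glue to a differential operator on $T$.
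\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
The set $Z_I=\{a\in|\cM|\mid t^a\in I\}$ is a finite union of translates of the monoids $M_\sigma$. Presburger's quantifier elimination states that every subset of $\ZZ^d$ definable in $(\ZZ,+,\le)$ is a finite Boolean combination of cosets of some $N\ZZ^d$ and of half-spaces $\{w\ge0\}$, with $w\colon\ZZ^d\to\ZZ$ affine-linear; see \cite[Section 3.2]{End01}. It applies to each translate of a finitely generated monoid. So there are an integer $N\ge1$ and a finite set $\cW$ of affine-linear functions such that membership of $a$ in $Z_I$, and in each $M_\sigma$, depends only on
\begin{equation}\label{eq:type}
a \bmod N\ZZ^d\qquad\text{and}\qquad\{w\in\cW\mid w(a)\ge0\}.
\end{equation}
Enlarge $\cW$ so that it contains the coordinate functions and is stable under $w\mapsto-1-w$.

Let $S=\kk[x_w\mid w\in\cW]$ and $g=\prod_wx_w$. The linear parts of the functions $w$ define an injection $\phi\colon\ZZ^d\to\ZZ^{\cW}$. Regard $\kk[\ZZ^d]$ as a subring of $S_g$ by $t^a\mapsto x^{\phi(a)}$, and put $u=\prod_wx_w^{w(0)}$, so that $ut^a=\prod_wx_w^{w(a)}$. Let $E_m\subseteq D(S)$ be the space of operators of multidegree $\phi(m)$. For $P\in E_m$ there are scalars $c_P(a)$ with
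\[
P(ut^a)=c_P(a)\,ut^{a+m}\qquad(a\in\ZZ^d).
\]

Suppose that $m\in N\ZZ^d$ and $c_P(a)\ne0$. For each $w$, the operator $P$ preserves the ring $S[x_v^{-1}\mid v\ne w]$, so $w(a)\ge0$ implies $w(a+m)\ge0$. Applying this to $-1-w$ gives the converse. Hence $a$ and $a+m$ have the same data \eqref{eq:type}.

It follows that $\widetilde P(t^a)=c_P(a)t^{a+m}$ defines a $\kk$-linear map $T\to T$ that preserves $I$, each $\mathfrak p_\sigma$, and each $\kk[M_\sigma]$. On $\kk[M_\sigma]$ it is the restriction of the differential operator $u^{-1}Pu$, so it is a differential operator there. By Theorem~\ref{thm:retract}, $\widetilde P\in\II(I)$.

Now fix a maximal cone $\sigma$, and put $L=\ZZ M_\sigma$. The Laurent polynomial ring $C_\sigma=\kk[L]$ is a localization of $\kk[M_\sigma]$. Grade $S$ by $\ZZ^{\cW}/\phi(L)$. The degree zero parts of $S_g$ and $D(S)$ are $C_\sigma$ and $\bigoplus_{m\in L}E_m$. By Lemma~\ref{lem:inv}, the operators $\overline P$, for $P\in E_m$ and $m\in L$, span a large $L$-graded subalgebra of $D(C_\sigma)$. Since $L\cap N\ZZ^d$ has finite index in $L$, Lemma~\ref{lem:finite} shows that those with $m\in L\cap N\ZZ^d$ already span a large subalgebra. Each of these agrees with $\widetilde P$ on $\kk[M_\sigma]$, so it is the image of $\widetilde P$ in $D(C_\sigma)$.
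\end{proof}

\section{Arrangements of subspaces}\label{sec:arr}

In this section we treat family (b). Let $S=\kk[x_1,\dots,x_n]$ and $D=D(S)$. The \emph{arrangement ideals} of $S$ are the ideals obtained by finite sums and intersections from principal ideals generated by products of affine-linear forms. They include the ideal of any finite union of affine subspaces, and its symbolic powers.

\begin{thm}\label{thm:arr}
For every arrangement ideal $I\subseteq S$, the presentation $S/I$ is large.
\end{thm}

Let $\cA$ be a finite set of affine hyperplanes $H=\{\alpha_H=0\}$, let $Q=\prod_H\alpha_H$, and fix $e\ge0$. Define
\begin{align*}
A&=\{P\in D\mid P(gS)\subseteq gS\text{ for all divisors }g\text{ of }Q^e\},\\
B&=\{P\in D\mid P(g^{-1}S)\subseteq g^{-1}S\text{ for all divisors }g\text{ of }Q^e\}.
\end{align*}
For $e=1$, the algebra $A$ is the one studied by Holm \cite{Hol04}. Both algebras contain $S$, and $A=Q^eBQ^{-e}$ inside $D(S_Q)$.

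Write $\partial^{(a)}$ for the divided power operators. Transposition $P\mapsto P^t$ is the anti-automorphism of $D$ that fixes $S$ and sends $\partial^{(a)}$ to $(-1)^{|a|}\partial^{(a)}$. The conditions defining $A$ and $B$ read $Pg\in gD$ and $gP\in Dg$, so $A=B^t$. A left--right symmetry of this kind also appears in \cite{Nak13}. Theorem~\ref{thm:arr} will follow from the next result.

\begin{thm}\label{thm:restrict}
Every $D$-module of finite length has finite length over $B$.
\end{thm}

\begin{example}
For $n=e=1$ and $Q=x$, we have $B=\kk+Dx$. If $x$ acts injectively on a simple $D$-module $N$, then $Dxm=N$ for every $m\ne0$, so $N$ is simple over $B$. The remaining simple module $D/Dx$ has length two over $B$.
\end{example}

Let $\Delta_n=D/D(x_1,\dots,x_n)$, and let $\bar1$ be the class of $1$. This module has basis $\partial^{(a)}\bar1$, and $x_i$ acts by lowering $a_i$, up to sign. As an $S$-module it is Artinian, with socle $\kk\bar1$. Consider the statement
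\begin{itemize}
\item[$(*_n)$] $\Delta_n$ has finite length over $B$ for every $e$ and every \emph{central} arrangement in $\kk^n$, that is, one whose hyperplanes all contain the origin.
\end{itemize}

Let $N$ be a simple $D$-module. For $h\in S$, the submodule $H^0_{(h)}(N)$ is $0$ or $N$, so $h$ acts either injectively or locally nilpotently. The elements of the second kind form a proper ideal. Let $X(N)$ be the intersection of the hyperplanes $H\in\cA$ for which $\alpha_H$ is of the second kind, with $X(N)=\kk^n$ if there are none. Then $X(N)$ is nonempty, its ideal acts locally nilpotently on $N$, and $\alpha_H$ acts injectively whenever $H\not\supseteq X(N)$.

The next lemma uses the retraction of $S$ onto the coordinate ring of $X(N)$. Its proof is an idealizer argument, in the tradition of \cite{SmSt88}.

\begin{lem}\label{lem:simple}
Let $N$ be a simple $D$-module, and let $c$ be the codimension of $X=X(N)$. If $(*_c)$ holds, then $N$ has finite length over $B$.
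\end{lem}

\begin{proof}
Choose affine coordinates $S=\kk[y]\otimes\kk[z]$ with $X=\{z=0\}$. The hyperplanes containing $X$ come from a central arrangement in the $z$-space. Let $B'\subseteq D(\kk[z])$ be the algebra $B$ of that arrangement. Then the algebra $B$ of $\{H\in\cA\mid H\supseteq X\}$ is $B_X=D(\kk[y])\otimes B'$.

Put $q=\prod_{H\not\supseteq X}\alpha_H^e$. We claim that
\begin{equation}\label{eq:sandwich}
B_Xq\subseteq B\subseteq B_X .
\end{equation}
The second inclusion is clear. For the first, write a divisor of $Q^e$ as $g=g_1g_2$, where $g_2$ divides $q$ and the factors of $g_1$ vanish on $X$. For $P\in B_X$ we have $Pq(g^{-1}S)\subseteq P(g_1^{-1}S)\subseteq g_1^{-1}S\subseteq g^{-1}S$.

Let $N'=(0:_N(z))$, a nonzero $D(\kk[y])$-module. The natural $D$-linear map $N'\otimes\Delta_c\to N$ is nonzero, hence surjective. Its source is $(z)$-torsion, and it is injective on the annihilator $N'\otimes\bar1$ of $(z)$, so it is bijective. In particular, $N'$ is simple. By $(*_c)$, the $B_X$-module $N$ has a finite filtration with factors $N'\otimes U$, where $U$ runs over the composition factors of $\Delta_c$ over $B'$. It suffices to show that each $N'\otimes U$ is simple over $B$.

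As a $\kk[z]$-module, $U$ is nonzero and Artinian, so its socle is nonzero and finite-dimensional. Any $B'$-endomorphism of $U$ has an eigenvalue on that socle, and is therefore a scalar. By the density theorem, $N'\otimes U$ is simple over $B_X$.

Next write $q=q_0+q_1$, with $q_0\in\kk[y]$ and $q_1\in(z)S$. On $N'$ the element $q_0$ acts as $q$ does, that is, injectively. So on $N'\otimes U$ the element $q_0$ is injective, while $q_1$ is locally nilpotent and commutes with $q_0$. Hence $q$ is injective on $N'\otimes U$. By \eqref{eq:sandwich}, any nonzero $B$-submodule $M\subseteq N'\otimes U$ contains the nonzero $B_X$-submodule $B_XqM$, so $M=N'\otimes U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:restrict}]
By Lemma~\ref{lem:simple}, it is enough to prove $(*_n)$ for all $n$. The case $n=0$ is trivial. Assume $(*_c)$ for $c<n$, and let $\cA$ be central in $\kk^n$.

By Theorem~\ref{thm:hol}, $S_Q$ has a composition series over $D$. Intersect it with the $B$-submodule $Q^{-e}S$. Each resulting factor $F$ is finitely generated over $S$ and is a $B$-submodule of a simple $D$-module $N$. If $X(N)$ has codimension less than $n$, then $F$ has finite length over $B$ by Lemma~\ref{lem:simple}. Otherwise $X(N)$ is the origin, and $F$ is finite-dimensional. Thus $Q^{-e}S$ has finite length over $B$. Multiplying by $Q^e$, we see that $S$ has finite length over $A$.

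Pair $S$ with $\Delta_n$ by $\langle h,P\bar1\rangle=(P^th)(0)$. Then $\langle h,P\eta\rangle=\langle P^th,\eta\rangle$, and the $x^a$ and $(-1)^{|a|}\partial^{(a)}\bar1$ are dual bases. Since $B^t=A$, the orthogonal $M^\perp$ of a $B$-submodule $M\subseteq\Delta_n$ is an $A$-submodule of $S$.

It remains to see that $M^\perp$ determines $M$. The operator $\varepsilon_j=\sum_{|a|=j}x^a\partial^{(a)}$ multiplies forms of degree $d$ by $\binom dj$. It lies in $A$ because $\cA$ is central. So $\varepsilon_j^t$ lies in $B$, and it multiplies $\partial^{(a)}\bar1$ by $\binom{|a|}j$. The matrix of binomial coefficients is unitriangular, so $M$ is graded by $|a|$. The pairing is perfect in each degree, so $M^\perp$ determines $M$, and $\Delta_n$ has finite length over $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arr}]
Choose $\cA$ and $e$ so that all products used to construct $I$ divide $Q^e$. Then $A\subseteq\II(I)$. For $f\ne0$ and $\lambda$ admissible, $N=S_{fQ}f^\lambda$ has finite length over $B$ by Theorems~\ref{thm:hol} and~\ref{thm:restrict}. Multiplication by $Q^e$ is a bijection from the $B$-submodules of $N$ to its $A$-submodules. So $N$ and its submodule $S_ff^\lambda$ have finite length over $A$, and $A$ is large.
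\end{proof}

\section{Determinantal thickenings}\label{sec:det}

In this section $\kk$ has characteristic zero, and we treat family (c). Let $V_0$ be the space of $m\times n$ matrices, of symmetric $n\times n$ matrices, or of skew-symmetric $n\times n$ matrices. An ideal of $\kk[V_0]$ is \emph{invariant} if it is stable under $\GL_m\times\GL_n$ in the first case and under $\GL_n$ in the other two. For later use we allow extra variables: put $V=V_0\times\kk^p$, with $p\geq0$, and $S=\kk[V]$.

\begin{thm}\label{thm:det}
If $I\subseteq S$ is extended from an invariant ideal of $\kk[V_0]$, then the presentation $S/I$ is large.
\end{thm}

The monoid $\Mat_n$ acts on $V_0$ on the right, by $v\cdot X=vX$ in the first case and by $v\cdot X=X^{T}vX$ in the other two. It acts trivially on $\kk^p$. We have $\kk[\GL_n]=\bigoplus_\mu C_\mu$, where $\mu=(\mu_1\ge\dots\ge\mu_n)\in\ZZ^n$ and $C_\mu$ is spanned by the matrix coefficients of the irreducible representation with highest weight $\mu$. Correspondingly $S=\bigoplus_\mu S_\mu$, where $h\in S_\mu$ means that $h(v\cdot X)\in S\otimes C_\mu$. Put
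\[
W_{r,c}=\bigoplus_{\mu_r\ge c}S_\mu .
\]
We use two known facts.
\begin{enumerate}
\item The ideal $I$ is a finite sum of ideals $I_\nu=\bigcap_{r=1}^nW_{r,\nu_r}$, where the $\nu$ are partitions. See \cite{DEP80}, \cite{Abe80}, and \cite{ADF80} for the three cases.
\item For $1\le r\le n$, the subspace $F_r=\bigoplus_{\mu_r\ge r-n}C_\mu$ of $\kk[\GL_n]=\kk[\Mat_n]_{\det}$ is a $D(\kk[\Mat_n])$-submodule. It is the one generated by $\det^{r-n}$; see \cite[Theorem 1.1]{Rai16}, where dual weights are used.
\end{enumerate}
As in Section~\ref{sec:toric}, we introduce one auxiliary variable for each wall, but the variables are now matrices.

\begin{example}
Let $V=\kk$ and $n=1$, so that $S=\kk[v]$. Represent $v^a$ by $v^a\prod_{i=0}^eX_i^{a-i}$. The operator $\partial_v\partial_{X_0}\cdots\partial_{X_e}$ then acts by $v^a\mapsto a\prod_{i=0}^e(a-i)\,v^{a-1}$. It preserves $(v^c)$ for all $c\le e$.
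\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Choose $e\ge n+\nu_1$ for all partitions $\nu$ occurring in (1). Let $S'$ be the coordinate ring of $V\times\Mat_n^{e+1}$, with points $(v,X_0,\dots,X_e)$. The group $G=\GL_n^{e+1}$ acts linearly, sending this point to
\[
(v\cdot g_0^{-1},\ g_0X_0g_1^{-1},\ \dots,\ g_{e-1}X_{e-1}g_e^{-1},\ g_eX_e).
\]
The map $\pi(v,X_0,\dots,X_e)=v\cdot(X_0\cdots X_e)$ is invariant. Put $g=\prod_i\det X_i$. The orbit of a point $y$ with $g(y)\ne0$ contains $(\pi(y),1,\dots,1)$, so $\pi^*$ identifies $S$ with $(S'_g)^G$. Apply Lemma~\ref{lem:inv} with $u=\prod_i(\det X_i)^{-i}$. The operators $\overline P$, for $P\in D(S')^G$, form a large subalgebra of $D(S)$. We show that they preserve $I$.

We have $S'_g=S\otimes\kk[\GL_n]^{\otimes(e+1)}$. Let $F_{i,r}$ be the subspace obtained by replacing the factor belonging to $X_i$ with $F_r$. By (2), it is a $D(S')$-submodule. For $h\in S_\mu$,
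\[
u\,\pi^*h\in S\otimes C_\mu\otimes C_{\mu-(1,\dots,1)}\otimes\dots\otimes C_{\mu-(e,\dots,e)} .
\]
Since $\pi^*$ is injective, an arbitrary $h\in S$ satisfies $u\,\pi^*h\in F_{i,r}$ if and only if $h\in W_{r,\,i+r-n}$. Therefore $\overline P$ preserves $W_{r,\,i+r-n}$ for $0\le i\le e$. Taking $i=\nu_r+n-r$ for each $r$, we see that $\overline P$ preserves every $I_\nu$ in (1), and hence $I$.
\end{proof}

\section{Applications}\label{sec:apps}

In this section a \emph{model ring} is a ring $R$ to which Theorem~\ref{thm:toric}, \ref{thm:arr}, or~\ref{thm:det} applies. A polynomial ring over a model ring is again a model ring. For toric face rings, this follows by taking the product of the fan with an orthant.

\subsection{Associated primes}

The main result is now obtained by Lyubeznik's method \cite{Lyu93}.

\begin{thm}\label{thm:main}
Let $R$ be a model ring. For all ideals $J_1,\dots,J_r$ of $R$ and all $i_1,\dots,i_r$, the module
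\[
H^{i_1}_{J_1}\cdots H^{i_r}_{J_r}(R)
\]
has finite length over $D(R)$ and has finitely many associated primes. In particular, its support is closed.
\end{thm}

\begin{proof}
Consider the $D(R)$-modules $M$ such that $M_f$ has finite length for every $f\in R$. This class contains $R$ by Proposition~\ref{prop:criterion}. It is closed under submodules, quotients, finite direct sums, and localization at an element. By the \v Cech complex, it is closed under local cohomology. Taking $f=1$ gives finite length.

Let $M$ be a simple $D(R)$-module, and let $\mathfrak p$ be maximal among its associated primes. Then $H^0_{\mathfrak p}(M)$ is a nonzero submodule, so it equals $M$, and $\mathfrak p$ is the only associated prime of $M$. A module of finite length therefore has only finitely many.
\end{proof}

\begin{rmk}
The theorem also holds for a finitely generated algebra $R$ over an arbitrary field whose extension to the algebraic closure is a model ring. Indeed, differential operators and local cohomology commute with this extension, and finite length descends.
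\end{rmk}

\begin{cor}\label{cor:formal}
Suppose that the completion of $R$ at each maximal ideal is isomorphic, as a $\kk$-algebra, to the completion of some model ring at a maximal ideal. Then every $H^i_J(R)$ has finitely many associated primes.
\end{cor}

\begin{proof}
We first prove the conclusion for an \'etale algebra $R'$ over a model ring $R_0$. The assertion is local on $\Spec R'$. So we may assume that $R'=R_1/(z)$, where $R_1$ is the localization of a polynomial ring over $R_0$ at one element and $z=z_1,\dots,z_c$ is a regular sequence. Formal smoothness gives a section from $R'$ to the $(z)$-adic completion of $R_1$, which identifies that completion with $R'[[z]]$.

Let $J\subseteq R'$ be an ideal, with preimage $J_1\subseteq R_1$. Completion does not change $(z)$-torsion modules, and $H^j_{(z)}(R'[[z]])=0$ for $j\ne c$. Hence
\[
H^{i+c}_{J_1}(R_1)\cong H^i_J\bigl(H^c_{(z)}(R'[[z]])\bigr)\cong\bigoplus_{a\in\ZZ_{>0}^c}H^i_J(R')\,z^{-a}.
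\]
The summand with $a=(1,\dots,1)$ is an $R_1$-submodule isomorphic to $H^i_J(R')$. It has finitely many associated primes by Theorem~\ref{thm:main}.

Now let $R$ be as in the statement. By Artin approximation \cite[Corollary 2.6]{Art69}, closed points of finite type $\kk$-schemes with isomorphic completed local rings have a common \'etale neighborhood. By quasi-compactness, there is a faithfully flat map from $R$ to a finite product $R'$ of \'etale algebras over model rings. Every associated prime of $H^i_J(R)$ is contracted from an associated prime of $H^i_J(R)\otimes_RR'=H^i_{JR'}(R')$, and there are finitely many of those.
\end{proof}

\subsection{Bernstein--Sato polynomials}\label{subs:bs}

Assume that $\kk$ has characteristic zero. Bernstein--Sato polynomials exist in direct summands of polynomial rings \cite{AHN17}, but they can fail to exist in a singular ring \cite[Section 7]{AJN21}.

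\begin{thm}\label{thm:bs}
Let $R$ be a model ring and $f\in R$. There are a nonzero $b\in\kk[s]$ and $\delta\in D(R)[s]$ such that
\[
\delta(t)(f^{t+1})=b(t)f^t\qquad\text{for all }t\in\NN .
\]
\end{thm}

\begin{proof}
Take a large presentation $R=T/I$, lift $f$ to $T$, and put $f_\ell=\pi_\ell(f)$. Apply the definition of largeness with $K$ an algebraic closure of $\kk(s)$ and $\lambda=s$. It shows that
\[
N=\bigoplus_{f_\ell\ne0}\bigl(C_\ell\otimes\kk(s)\bigr)_{f_\ell}f_\ell^s
\]
has finite length over $\II(I)\otimes\kk(s)$. Put $w_j=(f_\ell^{s+j})_\ell\in N$. Since $w_{j+1}=fw_j$, the submodules generated by the $w_j$ form a descending chain, which stabilizes. Clearing denominators gives $j\geq0$, a nonzero $c\in\kk[s]$, and $\varepsilon\in\II(I)[s]$ with $\varepsilon(s)(w_{j+1})=c(s)w_j$.

Set $b(s)=s\,c(s-j)$ and $\delta(s)=s\,\varepsilon(s-j)$, and let $t\in\NN$. If $f_\ell\ne0$, the required equation holds in $T_\ell$, by substituting $s=t-j$ and using \eqref{eq:action}. If $f_\ell=0$, both sides vanish in $T_\ell$. So the equation holds in $T$, and hence in $R$.
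\end{proof}

\subsection{The role of the fan}

The proof of Theorem~\ref{thm:toric} uses that all the monoids lie in one lattice. We close with a variant of Katzman's example \cite{Kat02}, which shows that this hypothesis cannot be dropped.

\begin{example}\label{ex:twist}
Let $R$ be the quotient of $\kk[z,x_1,x_2,x_3,y_1,y_2,y_3]$ by
\[
x_1y_2-x_2y_1,\qquad x_2y_3-x_3y_2,\qquad x_3y_1-zx_1y_3,
\]
and by the eight monomials $v_1v_2v_3$ with $v_i\in\{x_i,y_i\}$. It is realized by the three retracts $R/(x_i,y_i)$, which are affine semigroup rings glued along faces. We show that $H^2_J(R)$ has infinitely many associated primes for $J=(x_1,x_2,x_3)$.

Put $\Lambda=\kk[z^{\pm1}]$ and $w_i=y_i/x_i$. For $\{i,j,l\}=\{1,2,3\}$, we have $R_{x_1x_2x_3}=0$ and
\[
R_{zx_i}=\Lambda[x_i^{\pm1},w_i,x_j,x_l]/(x_jx_l),\qquad
R_{zx_ix_j}=\Lambda[x_i^{\pm1},x_j^{\pm1},w_i].
\]
On the three overlaps, $w_1=w_2$, $w_2=w_3$, and $w_1=zw_3$, respectively. The module $H^2_J(R)_z$ is the cokernel of $\bigoplus_iR_{zx_i}\to\bigoplus_{i<j}R_{zx_ix_j}$.

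Give $x_i$, $y_i$, $z$ the degrees $(1,0)$, $(0,1)$, $(0,0)$, and consider degree $(-n,n)$ with $n\geq1$. For $r>0$, the monomial $w_i^n(x_j/x_i)^r$ maps to a basis element on the overlap $ij$ and to zero on the overlap $il$. Removing these terms leaves the map
\[
\Lambda^3\to\Lambda^3,\qquad(a_1,a_2,a_3)\mapsto(a_1-a_2,\ a_2-a_3,\ z^na_1-a_3),
\]
whose cokernel is $\Lambda/(z^n-1)$. Thus, for every root of unity $\zeta\in\kk$, the element $z-\zeta$ is a zerodivisor on $H^2_J(R)$ and lies in an associated prime. Distinct roots of unity give distinct primes.
\end{example}

\end{document}
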